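# Unrestricted Maximum Likelihood for the Confluent Hypergeometric Covariance Class

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Confluent Hypergeometric (CH) covariance combines Matérn smoothness with a polynomial tail. Ma and Bhadra proved that the maximum likelihood estimator of its microergodic parameter is asymptotically normal under infill asymptotics. Their theorem requires dimension $d\le3$, a tail parameter above $d/2$, and a known compact set containing the tail and scale parameters. We remove all three conditions. For any bounded sequence of distinct sites in any dimension, the global maximizer of the likelihood estimates the microergodic parameter strongly consistently. The estimator is asymptotically normal at rate $\sqrt n$, with variance given by the inverse Fisher information. We characterize the designs for which the classical limiting variance is correct, and show that it is correct for every design if and only if $d\le4$. We also prove the conjecture of Ma and Bhadra on kriging with estimated parameters.

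## 1 Introduction

A Gaussian process model is usually fitted by maximizing the likelihood, and the fitted covariance is then used for kriging. When observations accumulate in a bounded region, only the *microergodic* part of the parameter can be estimated consistently (Stein, 1999). For the Matérn class with known smoothness and $d\le3$, Zhang (2004) identified this part. Du et al. (2009) and Wang and Loh (2011) proved asymptotic normality with the range held fixed, and Kaufman and Shaby (2013) allowed the range to be estimated over a compact interval. The range itself becomes microergodic for $d\ge5$ (Anderes, 2010) and for $d=4$ (Pillai, 2026).

Ma and Bhadra (2023) introduced the CH covariance
$$C(h)=\frac{\sigma^2\Gamma(\nu+\alpha)}{\Gamma(\nu)}\,\mathcal U\!\left(\alpha,1-\nu,\frac{\nu h^2}{\beta^2}\right),$$
which has smoothness $\nu$ and decays like $h^{-2\alpha}$. Their Theorem 5 concerns
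$$c=\frac{\sigma^2\Gamma(\nu+\alpha)}{\beta^{2\nu}\Gamma(\alpha)}.$$
It assumes that $d\le3$ and that $(\alpha,\beta)$ is estimated over a compact rectangle in $(d/2,\infty)\times(0,\infty)$ containing the truth. The conclusion is that $\hat c_n$ is strongly consistent and that $\sqrt n(\hat c_n-c)\to\mathcal N(0,2c^2)$ in law. They leave open the long-range case $\alpha\le d/2$, which includes the value $\alpha\approx0.38$ fitted to their satellite data. They also conjecture that the kriging variance remains asymptotically correct when all parameters are estimated.

The closest recent work is that of Castruccio (2026a,b), who determines the microergodic parameters and proves efficiency of maximum likelihood for spectral densities with a power-law expansion. That theory covers many models, as well as unknown smoothness and measurement error. It confines the non-estimable parameters to a compact set. Its general likelihood theorems also assume a design without large gaps, nondegenerate information, and the absence of distant near-maximizers, and these conditions are then checked in particular cases. Simas and Wallin (2026) treat scale and smoothness on grids with the other parameters fixed. In a Bayesian setting, Li (2022) controls the Matérn likelihood over slowly expanding intervals of the range. Chen and Ma (2026) study screening for the long-range CH class.

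In this paper the likelihood is maximized over the whole parameter space, and the sites are only required to be distinct and bounded. Compactness cannot be removed by an appeal to consistency, because $\alpha$ and $\beta$ are typically not consistently estimable. Moreover, the model approaches white noise as $\beta\to0$, so comparisons with a fixed covariance are not uniform. Our main step shows that these degenerate models almost surely lose to the true one. We also prove that the normalized Fisher information is nondegenerate for every design, which gives a limit theorem in every dimension.

Several tools come from earlier work. We use the monotonicity argument of Kaufman and Shaby (2013), piecewise polynomial eigenvalue bounds in the manner of Birman and Solomyak (1967), and the Hellinger method of Ibragimov and Has'minskii (1981).

Section 2 gives a convenient representation of the CH class. Section 3 states the results, and Section 4 discusses their scope. All proofs are in the Supplementary Material.

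## 2 The CH Class as a Mixture of Gaussian Kernels

Throughout, $\nu>0$ is known. Put
$$m=\frac{4\nu(\nu+\alpha)}{\beta^2},\qquad u=\frac1{\nu+\alpha},\qquad \vartheta=(m,u),\qquad \theta=(\theta_0,\theta_1,\theta_2)=(c,m,u).$$
Substituting $x=4\nu t$ in the integral of Ma and Bhadra (2023, Theorem 1) gives
$$C_\theta(h)=c\kappa\int_0^\infty t^{\nu-1}e^{-h^2/(4t)}E_\vartheta(t)\,dt,\qquad E_\vartheta(t)=(1+mut)^{-1/u},\tag{1}$$
where $\kappa=(4\nu)^\nu/\Gamma(\nu)$. At $u=0$ we set $E_\vartheta(t)=e^{-mt}$, which gives the Matérn covariance. The parameter space is
$$\Theta=(0,\infty)\times(0,\infty)\times[0,1/\nu).$$
It consists of all CH covariances of smoothness $\nu$ together with their Matérn limits.

## 3 Theoretical Properties of the CH Class

Let $s_1,s_2,\ldots$ be distinct points in a bounded subset of $\mathbb R^d$. We choose units so that this subset has diameter less than one. A centered Gaussian process $Z$ with covariance (1) is observed at $s_1,\ldots,s_n$.

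For $2\le k\le n$, let $h_{k,n}$ be the largest $\rho$ such that some $k$ of these sites are pairwise at distance at least $\rho$. Put $h_{1,n}=1$ and define
$$S_n(z)=\sum_{k=1}^nh_{k,n}^z,\qquad J=\{j\in\{0,1,2\}:S_n(4j)\to\infty\}.$$
The set $J$ is $\{0\}$, $\{0,1\}$ or $\{0,1,2\}$. We write $\asymp$ for equality up to positive constant factors.

Since $h_{k,n}\le Ck^{-1/d}$, we have $J=\{0\}$ whenever $d\le3$. Call the design *space-filling* if every point of some fixed cube is within $O(n^{-1/d})$ of the first $n$ sites. In that case $S_n(z)\asymp\sum_{k\le n}k^{-z/d}$.

### 3.1 Equivalence Results

**Theorem 1.** *For $\theta,\theta'\in\Theta$, the laws of $(Z(s_i))_{i\ge1}$ under $\theta$ and $\theta'$ are equivalent if $\theta_j=\theta'_j$ for all $j\in J$. Otherwise they are orthogonal.*

Thus Theorem 3 of Ma and Bhadra (2023) holds for all tail parameters. For space-filling designs, $m$ is microergodic exactly when $d\ge4$, and $\alpha$ exactly when $d\ge8$. These thresholds agree with the criterion of Castruccio (2026a) for domains with interior.

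### 3.2 Asymptotic Normality

Let $\theta^*=(c_*,m_*,u_*)$ be the true value, corresponding to arbitrary $\sigma^2,\alpha,\beta\in(0,\infty)$. Write $\ell_n$ for the log-likelihood and $\mathcal I_n(\theta)$ for the $3\times3$ Fisher information. By a maximum likelihood estimator (MLE) we mean any measurable $\hat\theta_n=(\hat c_n,\hat m_n,\hat u_n)\in\Theta$ such that, for large $n$,
$$\ell_n(\hat\theta_n)\ge\sup_\Theta\ell_n-\varepsilon_n,\qquad \varepsilon_n\to0.$$
This includes exact maximizers, and also near-maximizers with $\alpha<\infty$.

**Theorem 2 (Asymptotics of the unrestricted MLE).** *The following hold in every dimension and for every design.*

*(a) Almost surely, $\sup_\Theta\ell_n$ is attained for all large $n$, $\limsup\hat m_n<\infty$, and $\hat c_n\to c_*$. The sequence $\hat\theta_n$ is asymptotically tight in $\Theta$.*

*(b) For each $j\in J$ we have $[\mathcal I_n(\theta^*)^{-1}]_{jj}\asymp1/S_n(4j)$ and*
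$$\frac{\hat\theta_{n,j}-\theta_j^*}{[\mathcal I_n(\theta^*)^{-1}]_{jj}^{1/2}}\xrightarrow{\mathcal L}\mathcal N(0,1).$$
*The limit is unchanged if $\mathcal I_n(\hat\theta_n)$ replaces $\mathcal I_n(\theta^*)$.*

*(c) Write $[\mathcal I_n(\theta^*)^{-1}]_{00}=2c_*^2\tau_n^2/n$. Then*
$$\tau_n^2-1\asymp\frac{S_n(2)^2}{nS_n(4)}\le1.\tag{2}$$
*Consequently,*
$$\sqrt n(\hat c_n-c_*)\xrightarrow{\mathcal L}\mathcal N(0,2c_*^2)\tag{3}$$
*holds if and only if the ratio in (2) tends to zero. It holds for every design when $d\le4$. It fails for every space-filling design when $d\ge5$.*

By Theorem 1, no estimator is consistent for a coordinate outside $J$. Part (b) therefore gives valid Wald intervals for each coordinate that can be estimated at all.

Ma and Bhadra also allow $\alpha$ or $\beta$ to be fixed at a wrong value. The next result covers those cases.

**Corollary 1.** *Suppose that $J=\{0\}$, as is the case for $d\le3$. Restrict $\vartheta$ to any fixed nonempty subset of $(0,\infty)\times[0,1/\nu)$ and leave $c$ free. Then the resulting MLE of $c$ is strongly consistent and satisfies (3).*

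### 3.3 Asymptotic Prediction Efficiency

Let $s_0$ be an accumulation point of the sites that is not itself a site. Let $\hat Z_n(\vartheta)$ be the kriging predictor of $Z(s_0)$. For nonrandom arguments, define
$$\mathrm{MSE}_n(\vartheta;\theta')=\operatorname{Var}_{\theta'}\{\hat Z_n(\vartheta)-Z(s_0)\}.$$

**Theorem 3.** *For the unrestricted MLE, almost surely,*
$$\frac{\mathrm{MSE}_n(\hat\vartheta_n;\theta^*)}{\mathrm{MSE}_n(\vartheta^*;\theta^*)}\to1,\qquad\frac{\mathrm{MSE}_n(\hat\vartheta_n;\hat\theta_n)}{\mathrm{MSE}_n(\hat\vartheta_n;\theta^*)}\to1.$$
*Moreover,*
$$\frac{\hat Z_n(\hat\vartheta_n)-Z(s_0)}{\mathrm{MSE}_n(\hat\vartheta_n;\hat\theta_n)^{1/2}}\xrightarrow{\mathcal L}\mathcal N(0,1).$$

The second limit is the conjecture stated after Theorem 6 of Ma and Bhadra (2023). The third shows that plug-in prediction intervals have asymptotically correct coverage. The fixed-parameter theory is due to Stein (1988, 1999), and Putter and Young (2001) give general conditions for estimated covariances.

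## 4 Concluding Remarks

The limit theorem for the CH class needs no restriction on the tail and no prior bounds on the parameters. Dimension four is the exact limit of validity of the variance $2c^2$ over all designs. In higher dimensions the rate is still $\sqrt n$, but estimating the other parameters can inflate the variance by a bounded factor.

The proofs use $u_*>0$ only in Theorem 2(b), and only when $2\in J$. Deleting the coordinate $u$ therefore gives the corresponding results for the Matérn MLE with the range free in $(0,\infty)$.

We have kept the known smoothness, zero mean and exact observations of the original theorem. Unrestricted estimation of $\nu$ or of a nugget is not treated.

# Supplementary Material

## S.1 Ancillary Results

Constants $a,C>0$, including those implied by $\lesssim$, may depend on $d$, $\nu$, $\theta^*$, the design, and quantities declared fixed. They do not depend on $n$ or on the running parameter. We take $n$ large and abbreviate $h_k=h_{k,n}$ and $F_j=S_n(4j)$.

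Let $N_n(\rho)$ be the largest size of a $\rho$-separated subset of the first $n$ sites. Volume comparison gives the *doubling* bound
$$N_n(\rho)\le(3L)^dN_n(L\rho),\qquad L\ge1.$$
Also $S_n(z)=\int_0^1N_n(\rho)\,d(\rho^z)$ for $z>0$.

Put $p=\nu+d/2$ and $q=\lceil p\rceil+9$. Let $V_n$ be the space of signed measures $\mu$ on the first $n$ sites. Write $|\mu|$ for the Euclidean norm of the coefficients, $Z(\mu)=\int Z\,d\mu$, and $[s]$ for the unit mass at $s$.

A *contrast* is a measure that annihilates all polynomials of degree less than $q$. The contrasts in $V_n$ form a subspace $V_n'$ whose codimension $k_0$ is eventually constant. Fix a projection $\Pi$ on $\bigcup_nV_n$ whose kernel is the space of contrasts. Its range has dimension $k_0$, and $|\Pi\mu|$ is bounded by a constant times the largest absolute moment of $\mu$ of order less than $q$.

Define
$$\Phi_\mu(t)=\kappa t^{-d/2}\iint e^{-|x-y|^2/(4t)}\mu(dx)\mu(dy)=\kappa\pi^{-d/2}\int|\hat\mu(\omega)|^2e^{-t|\omega|^2}d\omega,$$
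which decreases in $t$. Define the quadratic forms
$$Q[f](\mu)=\int_0^\infty t^{p-1}f(t)\Phi_\mu(t)\,dt,\qquad G_\rho=Q[1_{t\le\rho^2}],\qquad\|\mu\|_j^2=Q[t^j1_{t\le1}](\mu).$$
Write $Q_\vartheta=Q[E_\vartheta]$ and $Q_*=Q_{\vartheta^*}$, so that $\operatorname{Var}_\theta Z(\mu)=cQ_\vartheta(\mu)$. For fixed $b\ge p$,
$$\int_0^{\rho^2}t^{b-1}\Phi_\mu\,dt\asymp\int|\hat\mu|^2(\rho^{-2}+|\omega|^2)^{-b}d\omega.$$
Hence $\|\cdot\|_j$ is equivalent to the Sobolev norm of $H^{-p-j}$. A form $Y$ has *order $j$* if $|Y(\mu)|\lesssim\|\mu\|_j^2$, and *exact order $j$* if $Y(\mu)\asymp\|\mu\|_j^2$.

### S.1.1 Covariance estimates

For a multi-index $\gamma$ in $(c,m,u)$, let $j(\gamma)$ be the largest index of a differentiated coordinate, with $j(0)=0$.

**Lemma 1.** *Let $0\le u\le1/\nu$, $E=E_\vartheta$ and $\Omega=-\log E$.*

*(a) We have $e^{-mt}\le E(t)\le(1+mt/\nu)^{-\nu}$. For fixed $a$, $t^\nu E(t)\lesssim t_1^\nu E(t_1)$ whenever $t\ge t_1\ge a/m$.*

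*(b) Derivatives of $E$ of orders 1 to 4 in $(\log m,u)$ are $O\{\Omega(1+\Omega)^7e^{-\Omega}\}$.*

*(c) For fixed $M$ and $0\le m\le M$, derivatives in $(m,u)$ of order at most 4 satisfy $|\partial^\gamma E|\lesssim\min(1,t)^{j(\gamma)}(1+t)^8$.*

*Proof.* With $x=mt$ we have $\Omega=\int_0^x(1+uy)^{-1}dy$. This gives the first assertion of (a). The second follows by integrating $t\partial_t\log(t^\nu E)\le\nu^2/(mt)$.

Next,
$$\partial_u^k\Omega=(-1)^kk!\int_0^xy^k(1+uy)^{-k-1}dy.$$
Put $z=x/(1+ux)$. Then $z\le\Omega$, $uz\le1$ and $x\partial_xz=z(1-uz)$. It follows that $|(x\partial_x)^i\partial_u^k\Omega|\lesssim\Omega^{k+1}$, which proves (b).

The same integral shows that $\partial_m^i\partial_u^k\Omega$ is $O(t^{k+1})$ for $t\le1$ and $O(t^{2(i+k)})$ for $t\ge1$, when $i+k\ge1$. This proves (c). ∎

Call $(V,\mathcal K)$ *regular* if $\theta^*\in\mathcal K$ and one of the following holds:

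- $V=V_n$ and $\mathcal K$ is a fixed compact box in $\Theta$;
- $V=V_n'$ and $\mathcal K=[c_1,c_2]\times[0,M]\times[0,1/\nu]$ is fixed, with $c_1>0$.

**Lemma 2.** *(a) The moments of $\mu$ of order less than $q$ are $O(\|\mu\|_2)$. For $t\ge1$ we have $\Phi_\mu(t)\lesssim t^{-d/2}\|\mu\|_2^2$. For contrasts this improves to $t^{-q-d/2}\|\mu\|_2^2$.*

*(b) Uniformly on a regular pair, $Q_\vartheta$ and $-\partial_mQ_\vartheta$ have exact orders 0 and 1. The form $\partial_uQ_\vartheta$ has exact order 2 when $m$ is bounded away from zero. For $|\gamma|\le4$, $\partial^\gamma(cQ_\vartheta)$ has order $j(\gamma)$.*

*Proof.* Test $\mu$ against a fixed smooth cutoff multiplied by a monomial, by $e^{i\omega\cdot x}$, or by a Taylor remainder of $e^{i\omega\cdot x}$. This bounds the moments and gives
$$|\hat\mu(\omega)|\lesssim(1+|\omega|)^q\|\mu\|_2,\qquad|\hat\mu(\omega)-\hat\mu(0)|\lesssim|\omega|\|\mu\|_2\quad(|\omega|\le1).\tag{S.1}$$
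For contrasts it gives $|\hat\mu(\omega)|\lesssim|\omega|^q\|\mu\|_2$. Integration against $e^{-t|\omega|^2}$ proves (a).

The weights $E$, $-\partial_mE$ and $\partial_uE$ are nonnegative. On $t\le1$ they are comparable to $1$, $t$ and $m^2t^2$, and Lemma 1(c) bounds all other derivatives there.

The contribution of $t\ge1$ is always $O(\|\mu\|_2^2)$. On contrasts this follows from (a), Lemma 1(c) and $q>\nu+8$. On a compact subset of $\Theta$ it follows from (a) and Lemma 1(b), because $(1+\Omega)^8e^{-\Omega}\lesssim t^{-\nu-a}$ there. ∎

In particular, $Q[1]\asymp Q_*$ on contrasts. Put $R_\rho=\rho^{-2\nu}G_\rho$.

**Lemma 3.** *Let $0<\rho\le1$.*

*(a) There is a subspace $L_\rho\subset V_n'$ of dimension at least $N_n(\rho)-k_0$ on which*
$$\Phi_\mu(t)\lesssim t^{-d/2}|\mu|^2\quad(t\le\rho^2),\qquad G_\rho(\mu)\asymp\rho^{2\nu}|\mu|^2,$$
$$Q[\min(1,t/\rho^2)1_{t\le1}](\mu)\gtrsim\|\mu\|_0^2,\qquad\|\mu\|_j^2\gtrsim\rho^{2j}\|\mu\|_0^2\quad(j=1,2).$$

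*(b) There is a subspace $U_\rho\subset V_n'$ of codimension $O(N_n(\rho))$ on which*
$$Q[1]\lesssim G_\rho,\qquad Q[t]\lesssim\rho^2\|\cdot\|_0^2,\qquad\|\cdot\|_2^2\lesssim\rho^2\|\cdot\|_1^2.$$

*(c) For $0<r\le\rho$, we have $\operatorname{tr}(R_\rho R_r^{-1})\lesssim n$ on $V_n$.*

*Proof.* (a) Take the contrasts supported on a largest $\rho$-separated set. The matrix $(e^{-|s_i-s_k|^2/(4t)})$ on this set has bounded row sums for $t\le\rho^2$. Its off-diagonal row sums are at most $1/2$ for $t\le a\rho^2$. Thus $\Phi_\mu(t)\asymp t^{-d/2}|\mu|^2$ on the latter interval, and the first three assertions follow. The case $j=1$ follows from the third assertion. The case $j=2$ follows from $\|\mu\|_1^2\le\|\mu\|_0\|\mu\|_2$.

(b) Rescale so that $\rho=1$. Let $(\varphi_z)_{z\in\mathbb Z^d}$ be a smooth partition of unity made of translates of one function supported in a cube. Impose $\mu(\varphi_zP)=0$ for every $z$ and every polynomial $P$ of degree less than $q$. Only $O(N_n(\rho))$ of these conditions are nontrivial.

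Given a Schwartz function $f$, the Poincaré inequality provides such polynomials $P_z$ with
$$\Big\|\sum_z\varphi_z(f-P_z)\Big\|_{H^q}\lesssim\|\nabla^qf\|_{L^2}.$$
The measure $\mu$ takes the same value on this sum as on $f$. By duality,
$$\int|\hat\mu|^2|\omega|^{-2q}d\omega\lesssim\int|\hat\mu|^2(1+|\omega|^2)^{-q}d\omega.$$
At the original scale this reads $\int_0^\infty t^{q-1}\Phi_\mu\,dt\lesssim\int_0^{\rho^2}t^{q-1}\Phi_\mu\,dt$. The same inequality then holds with any smaller exponent in place of $q$. Using the exponents $p$, $p+1$ and $p+2$ proves (b).

(c) Rescale so that $r=1$. The spectral density of $R_\rho$ is comparable to $\rho^d(1+\rho^2|\omega|^2)^{-p}$, and its integral is bounded. On $|\omega|>1$ it is dominated by a multiple of the density of $R_1$, so these frequencies contribute $O(n)$ to the trace.

Let $\chi$ be the sum of those $\varphi_z$ whose supports meet the sites. For $|\omega|\le1$ we have $\|\chi e^{i\omega\cdot x}\|_{H^q}^2\lesssim n$, and hence $|\hat\mu(\omega)|^2\lesssim nR_1(\mu)$. The form $|\hat\mu(\omega)|^2$ has rank at most two, so these frequencies also contribute $O(n)$. ∎

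### S.1.2 The likelihood on compact sets

Give $V\in\{V_n,V_n'\}$ an inner product of exact order 0, by default $c_*Q_*$, and identify forms with symmetric operators. For operators, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the Hilbert–Schmidt norm and inner product.

**Lemma 4.** *Let $Y_0=I$, and let $Y_1,Y_2$ have exact orders 1 and 2. The following estimates are uniform in these operators and in the inner product, given the constants in their orders.*

*(a) We have $\operatorname{tr}Y_j\asymp S_n(2j)$ and $\|Y_j\|^2\asymp F_j$. Any $Y$ of order $j$ satisfies $\|Y\|^2\lesssim F_j$.*

*(b) For all real $x_0,x_1,x_2$,* $\ \|\sum_jx_jY_j\|^2\asymp\sum_jx_j^2F_j$.

*(c) If $Y$ has order $i\notin J$ and $Y'$ has order $j\in J$, then $\langle Y,Y'\rangle=o(F_j^{1/2})$.*

*Proof.* (a) For $j=1,2$, Lemma 3(a,b), the min–max principle and doubling give
$$aN_n(\rho)-C\le\#\{\text{eigenvalues of }Y_j\text{ that are at least }\rho^{2j}\}\le CN_n(\rho)\tag{S.2}$$
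for all $\rho>0$. Now integrate in $\rho$. The additive constant can be absorbed because $Y_j$ is bounded below on one fixed contrast. The upper bound in (S.2) also holds for the singular values of any form of order $j$.

(b) The upper bound follows from (a). For the lower bound, put $X=\sum_jx_jY_j$ and $b_j=x_j^2F_j$. We first show that
$$x_0^2+x_1^2+x_2^2\lesssim\|X\|^2.\tag{S.3}$$
Fix a unit contrast $e_1$. By Lemma 3(b), we can choose a fixed unit contrast $e_2$ for which $\|e_2\|_2/\|e_2\|_1$ is so small that $Y_1(e_2)Y_2(e_1)-Y_1(e_1)Y_2(e_2)$ is bounded below. Then choose $e_3$ with $\|e_3\|_1$ sufficiently small. The matrix with rows $(1,Y_1(e_i),Y_2(e_i))$ has bounded entries, and its determinant is bounded away from zero. This gives (S.3).

Next let $j\in\{1,2\}$ and $X_j=\sum_{i\le j}x_iY_i$. We claim that for every $\eta\in(0,1)$,
$$b_j\le C_\eta(\|X_j\|^2+x_j^2)+\eta\sum_{i<j}b_i.\tag{S.4}$$
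We may assume $x_j\ne0$. Set $\bar\rho=\max_{i<j}|x_i/x_j|^{1/(2j-2i)}$.

Let $e$ be a unit eigenvector of $Y_j$ with eigenvalue $\rho^{2j}$. Hölder's inequality gives $Y_i(e)\lesssim\rho^{2i}$ for $i<j$. Therefore $|X_j(e)|\ge|x_j|\rho^{2j}/2$ whenever $\rho\ge C\bar\rho$. Summing the squares of these diagonal entries and using (S.2) and doubling, we obtain
$$\|X_j\|^2+Cx_j^2\gtrsim x_j^2\int_0^1N_n(\max\{\rho,C\bar\rho\})\,d(\rho^{4j})\ge a_\eta x_j^2\sum_{h_k\ge\eta\bar\rho}h_k^{4j}.$$
If $i$ attains the maximum defining $\bar\rho$, then $x_j^2\sum_{h_k<\eta\bar\rho}h_k^{4j}\le\eta b_i$. This proves (S.4).

Combine (S.4) for $j=1$ and small $\eta$ with the bound $b_0\lesssim\|X_1\|^2+b_1$. This gives
$$b_0+b_1\lesssim\|X_1\|^2+x_1^2\lesssim\|X\|^2+b_2+x_1^2.$$
Now apply (S.4) for $j=2$ with small $\eta$, and then (S.3).

(c) At most $C\rho^{-d}$ singular values of $Y$ exceed $\rho^{2i}$. The squares of the others sum to at most $C\int_0^\rho\sup_nN_n(x)\,d(x^{4i})$. Since $i\notin J$, this tends to zero with $\rho$. Hence $|\langle Y,Y'\rangle|\le C\rho^{-d}+\epsilon(\rho)F_j^{1/2}$ with $\epsilon(\rho)\to0$, while $F_j\to\infty$. ∎

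Let $T_\theta$ be the operator of $cQ_\vartheta$ and put $A_\theta=T_\theta^{-1}$. In an orthonormal basis of $V$, the data form a standard normal vector $\xi$ under $\theta^*$. Put $W=\xi\xi^\top-I$. Twice the log-likelihood ratio of $\theta^*$ to $\theta$ on $V$ is
$$D(\theta)=\operatorname{tr}(A_\theta-I-\log A_\theta)+\langle A_\theta-I,W\rangle.$$
Write $|\theta-\theta^*|_n^2=\sum_jF_j(\theta_j-\theta_j^*)^2$.

**Lemma 5.** *Uniformly on a regular pair, $\|T_\theta-I\|\asymp|\theta-\theta^*|_n$ and*
$$D(\theta)\ge a|\theta-\theta^*|_n^2-O_P(1)|\theta-\theta^*|_n.$$
*Moreover, for $|\gamma|\le2$,*
$$\sup_{\mathcal K}\|\partial^\gamma A_\theta\|\lesssim F_{j(\gamma)}^{1/2},\qquad\sup_{\mathcal K}|\langle\partial^\gamma A_\theta,W\rangle|=O_P(F_{j(\gamma)}^{1/2}).\tag{S.5}$$

*Proof.* Move first $u$, with $m=m_*$, and then $m$. By Lemma 2,
$$T_\theta-I=(c/c_*-1)I+(c/c_*)\{(u-u_*)Y_2-(m-m_*)Y_1\},$$
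where $Y_j$ has exact order $j$. Lemma 4(b) gives the first assertion.

For $1\le|\gamma|\le4$, each term of $\partial^\gamma A_\theta$ is a product of bounded operators, one of which has order $j(\gamma)$. This gives the first bound in (S.5), up to order four. The second follows from $\mathbb E\langle Y,W\rangle^2=2\|Y\|^2$ and the embedding $H^2(\mathcal K)\subset C(\mathcal K)$, since $F_j$ decreases in $j$.

Finally, the spectrum of $A_\theta$ stays in a compact subset of $(0,\infty)$. The trace term in $D$ is therefore comparable to $\|T_\theta-I\|^2$. The other term is bounded by (S.5) and the mean value theorem. ∎

### S.1.3 Exclusion of short ranges

In this subsection all forms are restricted to $V_n'$, which has dimension $n'=n-k_0$, and $u$ ranges over $[0,1/\nu]$. Let $\lambda_1\le\dots\le\lambda_{n'}$ be the eigenvalues of $Q_\vartheta$ relative to $Q_*$, and let $A=A_{(c_*,\vartheta)}$.

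Maximize the likelihood of the contrasts over $c$, and divide by the corresponding maximum at $\vartheta^*$. The result is
$$\Lambda_n(\vartheta)=(\det A)^{1/2}\left(\xi^\top A\xi/|\xi|^2\right)^{-n'/2}.$$
By polar coordinates, this is the likelihood ratio of the direction $\xi/|\xi|$ (the angular Gaussian law; see Tyler, 1987). These directions generate increasing $\sigma$-fields. Hence $\Lambda_n(\vartheta)$ is a martingale, and so are its derivatives in $\vartheta$. Define
$$H_n(\vartheta)=\sum_{k\le n'/2}\log\cosh\left(\tfrac14\log\frac{\lambda_{n'+1-k}}{\lambda_k}\right).$$

**Lemma 6.** *Let $\mathcal B_l=\{l\le\log m\le l+1\}\times[0,1/\nu]$, and let $\mathcal S$ be a set of sample sizes. Suppose that for $n\in\mathcal S$ and $\vartheta\in\mathcal B_l$ we have $H_n(\vartheta)\ge H$ and*
$$\|Q_\vartheta^{-1/2}(\partial^\gamma Q_\vartheta)Q_\vartheta^{-1/2}\|\le b,\qquad1\le|\gamma|\le3,$$
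*where $b\ge1$ and derivatives are in $(\log m,u)$. Then, for $0<\eta\le1$,*
$$P\Big(\sup_{n\in\mathcal S}\sup_{\mathcal B_l}\Lambda_n>\eta\Big)\lesssim\eta^{-1}b^2e^{-H/6}.$$

*Proof.* Put $g(y)=\frac12\log\cosh(y/2)$ and $\mathcal G(y)=\sum_kg(y-\log\lambda_k)$. Integrate the identity
$$\mathbb Ee^{-x\xi^\top A\xi/2}=\prod_k(1+x/\lambda_k)^{-1/2}$$
against $x^{n'/4-1}dx$, and divide by the case $A=I$. Since $|\xi|$ and $\xi/|\xi|$ are independent, this gives
$$\mathbb E\Lambda_n^{1/2}=\int e^{-\mathcal G(y)}dy\Big/\int e^{-n'g(y)}dy.$$

The function $g$ is even and convex. Pairing $k$ with $n'+1-k$ gives $\mathcal G\ge H_n$. Jensen's inequality gives $\mathcal G(y)\ge n'g(y-\bar y)$, where $\bar y$ is the mean of the $\log\lambda_k$. Average these two bounds and use $g(2y)\ge2g(y)$ to obtain $\mathbb E\Lambda_n^{1/2}\le2e^{-H_n/2}$.

We next show that $\mathbb E|\partial^\gamma\Lambda_n|\lesssim b^3$ for $|\gamma|\le3$. Passing to the direction does not increase the $L^1$ norm of a derivative of a density. It therefore suffices to treat the Gaussian density.

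After whitening at $\vartheta$, a covariance perturbation $X$ changes the log-density by
$$-\tfrac12\langle(I+X)^{-1}-I,W\rangle-\tfrac12\operatorname{tr}\{\log(I+X)+(I+X)^{-1}-I\}.$$
Here $W$ is formed from the whitened vector, which is standard normal under $\vartheta$. The trace series starts at $X^2$. Thus a derivative of order $i\le3$ of the log-density is $O(b^i)$ in every fixed $L^k$ under $\vartheta$. The claimed bound follows by the chain rule and Hölder's inequality.

Now define
$$X_n=\int_{\mathcal B_l}\Lambda_n^{1/2},\qquad Y_n=\sum_{|\gamma|\le3}\int_{\mathcal B_l}|\partial^\gamma\Lambda_n|,$$
integrating in $(\log m,u)$. Then $X_n$ is a supermartingale and $Y_n$ is a submartingale. On a rectangle, $\sup|\nabla\Lambda_n|\lesssim Y_n$. So if $\sup\Lambda_n>\eta$ and $Y_n\le y$ with $y\ge1$, then $X_n\gtrsim\eta^{5/2}y^{-2}$.

The two maximal inequalities now bound the required probability by
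$$C(b^3/y+y^2\eta^{-5/2}e^{-H/2}).$$
Take $y=b\eta e^{H/6}$. If this is less than one, the assertion is trivial. ∎

Write $r=m^{-1/2}$ and $\delta_n=h_{n,n}$. Define
$$v(\rho)=\nu\int_0^{\rho^2}t^{\nu-1}E_\vartheta(t)\,dt,\qquad\psi(\rho)=\rho^{-2\nu}v(\rho)\ge E_\vartheta(\rho^2).$$
For fixed $a$, Lemma 1(a) gives
$$\psi(\rho)\lesssim(m\rho^2)^{-\nu/2},\qquad v(L\rho)\lesssim(1+\log L)v(\rho)\quad(L\ge1,\ \rho\ge ar).\tag{S.6}$$

The decreasing function $E_\vartheta1_{t\le\rho^2}$ is a mixture of the indicators $1_{t\le x^2}$ with $x\le\rho$. Hence there is a probability measure $\pi$ on $(0,\rho]$ such that
$$Q_\vartheta\ge v(\rho)\int R_x\,\pi(dx),\qquad\operatorname{tr}(G_\rho Q_\vartheta^{-1})\lesssim n/\psi(\rho).\tag{S.7}$$
The trace bound follows from the first inequality, convexity of the matrix inverse, and Lemma 3(c). Both statements also hold on $V_n$.

On $L_\rho$, splitting the integral at $\rho^2$ and using Lemma 3(a) gives $Q_\vartheta\lesssim\psi(\rho)Q_*$. Therefore
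$$\lambda_k\lesssim\psi(h_{k+k_0}).\tag{S.8}$$

**Lemma 7.** *There are constants $M,L_0\ge1$ and a sequence $\rho_n\to0$ with $\rho_n\ge\delta_n$ such that the following hold for $m\ge M$.*

*(a) If $r\ge L_0\rho_n$, then for every fixed $K$ and all $n\ge n(K)$,*
$$H_n(\vartheta)\ge aF_1+K\log m-C_K.$$

*(b) If $r\le2L_0\rho_n$, then*
$$H_n(\vartheta)\ge a\left\{n+\log\frac1{\max(r,\delta_n)}\right\}-C.$$

*Proof.* Take $\rho_n=2h_{\lceil\epsilon n\rceil}$, so that $N_n(\rho_n)<\epsilon n$. Fix $\epsilon$ so small that $U_{\rho_n}$ has codimension at most $n'/8$. By doubling, $N_n(L\rho_n)\gtrsim n$ for each fixed $L$. Write $\bar\lambda=\lambda_{\lfloor n'/2\rfloor+1}$.

(a) On $U_{\rho_n}$,
$$Q_\vartheta\ge Q[1]-mQ[t]\ge(1-C_1m\rho_n^2)Q_*.$$
Hence $\bar\lambda\ge1-C_1m\rho_n^2$.

For $M$ large, Lemma 1(a) gives $E_{\vartheta^*}-E_\vartheta\gtrsim\min(1,mt)$ on $t\le1$. On $t\ge1$ this difference is at least $-Cm^{-\nu}$, and its contribution is absorbed by Lemma 2(a). Thus
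$$Q_*-Q_\vartheta\gtrsim Q[\min(1,mt)1_{t\le1}].$$
Since $\min(1,mt)\ge\min(1,m\rho^2)\min(1,t/\rho^2)$, Lemma 3(a) yields
$$\lambda_k\le1-a_1\min(1,mh_{k+k_0}^2)$$
for some $a_1\in(0,1)$.

Choose $L_0$ with $C_1/L_0^2\le a_1/2$. Then $\bar\lambda\ge1/2$, and $\bar\lambda/\lambda_k\ge1+a_1h_{k+k_0}^2/2$ whenever $h_{k+k_0}\ge L_0\rho_n$. It follows that
$$H_n+C\gtrsim\sum_{h_k\ge L_0\rho_n}h_k^4\gtrsim F_1.$$
The last step holds because this sum is at least $(L_0\rho_n)^4N_n(L_0\rho_n)\gtrsim n\rho_n^4$, which dominates the omitted terms.

For each fixed $k$, $h_{k+k_0}$ is bounded below. So (S.6) and (S.8) give $\lambda_k\le C_km^{-\nu/2}$. Using sufficiently many such $k$ gives $H_n\ge2K\log m-C_K$. Averaging the two lower bounds proves (a).

(b) By (S.7), $G_{\rho_n}\lesssim Q_\vartheta/\psi(\rho_n)$ on a subspace of codimension at most $n'/8$. On $U_{\rho_n}$ we have $Q_*\lesssim G_{\rho_n}$. Hence $\bar\lambda\gtrsim\psi(\rho_n)$.

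By (S.6), $\psi(L\rho_n)\lesssim L^{-2\nu}(1+\log L)\psi(\rho_n)$. For a large fixed $L$, (S.8) then gives $\lambda_k\le\bar\lambda/2$ for all $k\le N_n(L\rho_n)-k_0$. Thus $H_n\gtrsim n$.

Now put $\delta=\delta_n$ and $\rho=\max(r,\delta)$, so that $\rho\le2L_0\rho_n$ is small. Let $\mu_0=[s]-[s']$ for a closest pair of sites, and let $\mu=\mu_0-\Pi\mu_0$. Then $R_x(\Pi\mu_0)\lesssim\delta^2$ for all $x$, and $R_x(\mu_0)=f(\delta/x)$, where
$$f(h)=2\kappa\int_0^1t^{\nu-1}(1-e^{-h^2/(4t)})\,dt.$$
This function is increasing. On $(0,1]$ it is comparable to $h^{2\nu}$, $h^2\log(e/h)$ or $h^2$ according as $\nu<1$, $\nu=1$ or $\nu>1$. With $\nu_1=\min(\nu,1)$, it follows that
$$\delta^2\lesssim f(\delta)\lesssim\rho^{\nu_1}f(\delta/\rho).$$
Hence $R_x(\mu)\gtrsim f(\delta/\rho)$ for $x\le\rho$, while $Q_*(\mu)\lesssim f(\delta)$.

By (S.7), $\lambda_{n'}\gtrsim v(\rho)\rho^{-\nu_1}$. By (S.8) and (S.6), $\lambda_1\lesssim v(1)\lesssim v(\rho)\log(e/\rho)$. The first term of $H_n$ is therefore at least $a\log(1/\rho)-C$. This proves (b). ∎

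**Lemma 8.** *Put $l_n=4n^2\log(e/\delta_n)$. All values of $\Lambda_n(\vartheta)$ with $\log m\ge l_n$ lie within a constant factor of one another.*

*Proof.* Write $\delta=\delta_n$ and
$$\Upsilon(h)=\kappa\int_0^\infty t^{\nu-1}E_\vartheta(t)(1-e^{-h^2/(4t)})\,dt.$$
Integrating only over $[r^2,\delta r]$ and using Lemma 1(a) gives
$$\Upsilon(\delta)\gtrsim\log(\delta/r)\sup_{t\ge\delta r}t^\nu E_\vartheta(t).$$
Also $\int_0^\infty(e^{-\delta^2/(4t)}-e^{-1/(4t)})\,dt/t=2\log(1/\delta)$. For $t\le\delta r$ we have $e^{-\delta^2/(4t)}\le4(r/\delta)(1-e^{-\delta^2/(4t)})$. Splitting the integral at $\delta r$ therefore gives
$$0\le\frac{\Upsilon(1)}{\Upsilon(\delta)}-1\lesssim\frac{\log(1/\delta)}{\log(\delta/r)}+\frac r\delta\lesssim n^{-2}.$$

For a contrast,
$$Q_\vartheta(\mu)=-\sum_{i\ne k}\mu_i\mu_k\Upsilon(|s_i-s_k|)=\Upsilon(\delta)|\mu|^2\{1+O(1/n)\}.$$
The scalar $\Upsilon(\delta)$ cancels in $\Lambda_n$. The remaining factor changes $\Lambda_n$ by at most $\{1+O(1/n)\}^n$. ∎

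**Proposition 1.** *Fix $K>0$. Almost surely, for all sufficiently large $n$ and $m$ and all $u\in[0,1/\nu]$,*
$$\Lambda_n(\vartheta)\lesssim\min(n,m)^{-K}.$$

*Proof.* Since $\Phi_\mu$ decreases, for $m\ge1$ we have
$$G_1\le m^pG_r\lesssim m^pQ_\vartheta.\tag{S.9}$$
This also holds on $V_n$. For large $m$, Lemma 1(b) gives the two bounds
$$|\partial^\gamma E_\vartheta|\lesssim m\min(1,t),\qquad|\partial^\gamma E_\vartheta|\lesssim(\log m)^8E_\vartheta+m^{-p}.$$
The second is obtained by splitting at $\Omega=2p\log m$. By (S.9) and Lemmas 2 and 4(a), the norms in Lemma 6 satisfy
$$\|Q_\vartheta^{-1/2}(\partial^\gamma Q_\vartheta)Q_\vartheta^{-1/2}\|^2\lesssim\min\{e^{(2p+2)l}F_1,\ nl^{16}\}\quad\text{on }\mathcal B_l.$$

Consider first the pairs $(n,l)$ with $e^{-l/2}>2L_0\rho_n$. Lemma 7(a) applies throughout $\mathcal B_l$. For each integer $i\ge1$, use Lemma 6 with $\eta=e^{-K(l+1)}$ on the set of such $n$ that satisfy $i\le F_1<i+1$. For any fixed $K'$, and with $n\ge n(K')$, the resulting probability is at most
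$$C_{K'}\,i\,e^{(K+2p+2)l-(ai+K'l)/6}.$$
For $K'$ large this is summable in $(i,l)$. By the Borel–Cantelli lemma, $\Lambda_n\le m^{-K}$ on all these boxes once $l$ is large.

For the remaining pairs with $l\le l_n$, we have $l^{1/3}\lesssim n+\log(1/\delta_n)$. Lemma 7(b) then gives $H_n\ge a(n+l^{1/3})-C$. Use Lemma 6 with $\mathcal S=\{n\}$ and $\eta=n^{-K}$. The resulting bounds
$$Cn^{K+1}l^{16}e^{-a(n+l^{1/3})}$$
are summable in $(n,l)$. So $\Lambda_n\le n^{-K}$ on all these boxes once $n$ is large.

The box containing $\log m=l_n$ is of the second kind. Lemma 8 extends the bound from this box to all larger $m$. ∎

## S.2 Technical Proofs

### S.2.1 Proof of Theorem 1

Take $\theta'$ as the true value, and take a compact box containing both parameters. By Lemma 2, the two covariance norms are equivalent.

In this situation the Feldman–Hájek theorem (Bogachev, 1998) states that the laws are equivalent if $\sup_n\|T_\theta-I\|<\infty$, and orthogonal otherwise. Lemma 5 gives $\|T_\theta-I\|^2\asymp\sum_jF_j(\theta_j-\theta'_j)^2$, and the result follows. ∎

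### S.2.2 Proof of Theorem 2(a)

**Step 1: the scale.** For given $\vartheta$, the likelihood is maximized over $c$ at
$$\tilde c_n(\vartheta)=n^{-1}\sup_{0\ne\mu\in V_n}Z(\mu)^2/Q_\vartheta(\mu).$$
We have $Q_\vartheta\le Q[1]$ on contrasts for every $\vartheta$, and $Q_\vartheta\ge Q_{(M,0)}$ when $m\le M$. These comparisons bound $\tilde c_n$ below and above by two quadratic forms that do not depend on $\vartheta$.

Each of these forms is $c_*\xi^\top A\xi/n$, where $A$ has bounded operator norm and $\|A-I\|^2\lesssim F_1=o(n)$. Its mean tends to $c_*$, and its fourth central moment is $O(n^{-2})$. Hence, almost surely and for every $M$,
$$\liminf_n\inf_\vartheta\tilde c_n(\vartheta)\ge c_*,\qquad\sup_{m\le M}|\tilde c_n(\vartheta)-c_*|\to0.\tag{S.10}$$
The same argument applies to the scale estimator based on contrasts.

**Step 2: from contrasts to the full likelihood.** Let $\bar\Lambda_n$ be the analogue of $\Lambda_n$ for the full data. Then $\bar\Lambda_n(\vartheta^*)=1$ and $\bar\Lambda_n(\hat\vartheta_n)\ge e^{-\varepsilon_n}$.

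Decompose $V_n=V_n'\oplus V_n''$ orthogonally for $Q_*$, and split $\xi=(\xi',\xi'')$ accordingly. Let $\Sigma_\vartheta$ be the operator on $V_n''$, relative to $Q_*$, of the form
$$\mu\mapsto\min_{\mu'\in V_n'}Q_\vartheta(\mu+\mu').$$
Under $\theta$, the conditional covariance of $\xi''$ given $\xi'$ is $(c/c_*)\Sigma_\vartheta$.

We have $\sup_n|\xi''|<\infty$ almost surely. To see this, let $P_n$ be the projection onto $V_n'$. The elements of $V_n''$ are $\mu-P_n\mu$ with $\mu$ in the range of $\Pi$. The sequence $Z(P_n\mu)$ is an $L^2$-bounded martingale, and $Q_*(\mu-P_n\mu)\gtrsim|\mu|^2$ by Lemma 2(a).

In the numerator of $\bar\Lambda_n$, bound the conditional density of $\xi''$ by its maximum. Bound the denominator below by its value at the contrast estimator of $c$, which converges to $c_*$. This gives, for all large $n$,
$$\bar\Lambda_n(\vartheta)\le\Xi\,\Lambda_n(\vartheta)\det\{\tilde c_n(\vartheta)\Sigma_\vartheta\}^{-1/2}.\tag{S.11}$$
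Here and below, $\Xi$ denotes an almost surely finite random variable that does not depend on $n$ or $\vartheta$.

**Step 3: large $m$.** For $m\ge1$, (S.9) and (S.7) with $\rho=1$ give
$$\Sigma_\vartheta\gtrsim\max\{m^{-p},v(1)/n\}\,I.$$
A fixed nonzero contrast $\mu$ has $Q_\vartheta(\mu)\lesssim v(1)$, so $\tilde c_n(\vartheta)\gtrsim Z(\mu)^2/\{nv(1)\}$. Together with (S.10), this yields
$$\tilde c_n(\vartheta)\Sigma_\vartheta\ge\Xi^{-1}\min(n,m)^{-p-2}I.$$

Apply Proposition 1 with $K=1+k_0(p+2)/2$. By (S.11), $\bar\Lambda_n(\vartheta)\le\Xi/\min(n,m)$ for all large $n$ and $m$. Hence $\limsup\hat m_n<\infty$ almost surely.

With $x=\tilde c_n(\hat\vartheta_n)/\hat c_n$, the definition of the MLE gives $n(x-1-\log x)\le2\varepsilon_n$. So (S.10) implies $\hat c_n\to c_*$ almost surely.

**Step 4: the remaining boundary.** Fix $M$ and let $m\le M$. Then $\Sigma_\vartheta\gtrsim I$. We claim that $\det\Sigma_\vartheta\to\infty$ as $v(\infty)\to\infty$, uniformly in $n$.

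Suppose that $\mu$ has total mass one and that $Q_\vartheta(\mu)\le x$, where $x\ge1$. Then $\|\mu\|_0^2\lesssim x$. By (S.1), $|\hat\mu(\omega)|\ge1/2$ for $|\omega|\le a/\sqrt x$. It follows that $\Phi_\mu(t)\gtrsim t^{-d/2}$ for $t\ge x$, and so
$$x\ge Q_\vartheta(\mu)\gtrsim v(\infty)-x^\nu.$$
Thus the infimum of $Q_\vartheta$ over measures of mass one diverges with $v(\infty)$. The projection of $[s_1]$ onto $V_n''$ has mass one and bounded $Q_*$-norm. Evaluating $\Sigma_\vartheta$ on it proves the claim.

The function $\vartheta\mapsto v(\infty)$ is lower semicontinuous, and it is infinite when $m=0$ or $u=1/\nu$. Therefore $\{m\le M,\ v(\infty)\le x\}$ is a compact subset of $(0,\infty)\times[0,1/\nu)$.

For each $n$, $\Lambda_n$ is continuous on $[0,M]\times[0,1/\nu]$ and hence bounded there. Now (S.11), the claim and Step 3 show that the supremum of the likelihood is attained for all large $n$.

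Finally, Step 1 and Lemma 5 for contrasts give $\sup_{m\le M}\Lambda_n=O_P(1)$. By (S.11) and the claim, the value of $v(\infty)$ at $\hat\vartheta_n$ is $O_P(1)$. This proves tightness. ∎

### S.2.3 Proof of Theorem 2(b,c)

By part (a), we may work on the event that $\hat\theta_n$ lies in a fixed compact box $\mathcal K\subset\Theta$ with $\theta^*$ in its interior. Since $D(\hat\theta_n)\le2\varepsilon_n$, Lemma 5 gives $|\hat\theta_n-\theta^*|_n=O_P(1)$.

Put $B_j=\partial_jT_{\theta^*}$, so that $\mathcal I_n(\theta^*)_{ij}=\frac12\langle B_i,B_j\rangle$. Let $\theta^\circ$ be $\theta$ with its $J$-coordinates replaced by their true values. The following estimates are uniform over $\theta\in\mathcal K$ with $|\theta-\theta^*|_n$ bounded.

For $j\in J$ we have
$$\|\partial_jA_\theta+B_j\|+\|\partial_jT_\theta-B_j\|=o(F_j^{1/2}),\qquad\langle\partial_jA_\theta+B_j,W\rangle=o_P(F_j^{1/2}).\tag{S.12}$$
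To see this, apply the mean value theorem with (S.5) and Lemma 2. A coordinate $i\in J$ contributes a factor $\theta_i-\theta_i^*=o(1)$ times a term of size $F_j^{1/2}$. A coordinate $i\notin J$ contributes a term of size $F_i^{1/2}=O(1)$.

Put $X=\sum_{i\in J}(\theta_i-\theta_i^*)B_i$. By (S.12), $\|T_\theta-T_{\theta^\circ}-X\|=o(1)$. The form $T_{\theta^\circ}-I$ is zero or has an order outside $J$. So Lemma 4(c) gives $\langle B_j,T_{\theta^\circ}-I\rangle=o(F_j^{1/2})$. Consequently,
$$\partial_jD(\theta)=\langle\partial_jA_\theta,W+I-T_\theta\rangle=-\langle B_j,W\rangle+\langle B_j,X\rangle+o_P(F_j^{1/2}).$$
Integrating from $\theta^\circ$ to $\theta$ gives
$$D(\theta)-D(\theta^\circ)=-\langle X,W\rangle+\tfrac12\|X\|^2+o_P(1).$$

Let $\mathsf G=(\langle B_i,B_j\rangle)_{i,j\in J}$. By Lemma 4(b), the quadratic expression above is uniformly strictly convex in the norm $|\cdot|_n$. Its minimizer is $O_P(1)$ in that norm. Compare $\hat\theta_n$ with the point that has these minimizing $J$-coordinates and the same remaining coordinates. We obtain
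$$\hat\theta_{n,j}-\theta_j^*=\langle X^{(j)},W\rangle+o_P(F_j^{-1/2}),\qquad X^{(j)}=\sum_{i\in J}[\mathsf G^{-1}]_{ji}B_i.$$
Here $\|X^{(j)}\|^2=[\mathsf G^{-1}]_{jj}\asymp1/F_j$, while the operator norm of $X^{(j)}$ is $o(F_j^{-1/2})$. After diagonalization, Lyapunov's theorem gives asymptotic normality with variance $2[\mathsf G^{-1}]_{jj}$.

Consider the normalized matrix $(\mathcal I_n(\theta)_{ij}/\sqrt{F_iF_j})$. By Lemma 4(b), its eigenvalues are bounded above and below uniformly on $\mathcal K$. By Lemma 4(c), its $J\times J^c$ block tends to zero uniformly. Since $\mathcal I_n(\theta)_{ij}=-\frac12\langle\partial_iA_\theta,\partial_jT_\theta\rangle$, (S.12) shows that its $J\times J$ blocks at $\hat\theta_n$ and $\theta^*$ differ by $o_P(1)$. Thus both $[\mathcal I_n(\theta^*)^{-1}]_{jj}$ and $[\mathcal I_n(\hat\theta_n)^{-1}]_{jj}$ are asymptotic, in probability, to $2[\mathsf G^{-1}]_{jj}$. This proves (b).

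For (c), let $\bar I$ be the Hilbert–Schmidt projection of $I$ onto the span of $B_1$ and $B_2$. Since $B_0=I/c_*$, we have $\tau_n^2=n/(n-\|\bar I\|^2)$. This is bounded by part (b). Lemma 4 therefore gives
$$n(\tau_n^2-1)\asymp\|\bar I\|^2\asymp\frac{(\operatorname{tr}B_1)^2}{F_1}+\frac{(\operatorname{tr}B_2)^2}{F_2}\asymp\frac{S_n(2)^2}{S_n(4)}+\frac{S_n(4)^2}{S_n(8)}.$$
Hölder's inequality gives $S_n(4)^3\le S_n(2)^2S_n(8)$, so the first term on the right dominates. This proves the comparison in (2), and the bound by one is the Cauchy–Schwarz inequality. By (b), (3) holds exactly when $\tau_n\to1$.

If $1\notin J$, Lemma 4(c) gives $S_n(2)\asymp|\operatorname{tr}B_1|=o(\sqrt n)$, so the ratio in (2) tends to zero. If $1\in J$ and $d\le4$, then $S_n(2)\lesssim\sqrt n$ and $S_n(4)\to\infty$, with the same conclusion.

For a space-filling design with $d\ge5$, we have $S_n(2)\asymp n^{1-2/d}$ and $S_n(4)\asymp n^{1-4/d}$. The ratio is then bounded away from zero. ∎

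### S.2.4 Proof of Corollary 1

Choose $\vartheta_1$ in the given set. By Theorem 1, the laws under $(c_*,\vartheta_1)$ and $\theta^*$ are equivalent. So the likelihood ratio martingale $\bar\Lambda_n(\vartheta_1)$ has an almost surely positive limit, and $\liminf\bar\Lambda_n(\hat\vartheta_n)>0$.

This is all that Steps 3 and 4 of Section S.2.2 require for consistency and tightness. Moreover, $D(\hat\theta_n)\le D(c_*,\vartheta_1)+2\varepsilon_n=O_P(1)$, so Lemma 5 again gives $|\hat\theta_n-\theta^*|_n=O_P(1)$. The rest of Section S.2.3 uses optimality only in the $J$-coordinates, and here this is $c$ alone. ∎

### S.2.5 Proof of Theorem 3

Lemma 2 also applies to measures that charge $s_0$. So does $\Pi$, because a polynomial that vanishes at all the sites vanishes at $s_0$.

Let $e_\vartheta$ minimize $Q_\vartheta$ over $[s_0]+V_n$, and put $e=e_{\vartheta^*}$. Then $\mathrm{MSE}_n(\vartheta;\theta')=c'Q_{\vartheta'}(e_\vartheta)$.

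The measure $e$ is $Q_*$-orthogonal to $V_n$ and belongs to the closure of $\bigcup_kV_k$. Hence $e/\|e\|_0$ tends weakly to zero. The embedding $H^{-p}\subset H^{-p-1}$ is compact on distributions supported in a fixed ball, so
$$\|e\|_1=o(\|e\|_0).\tag{S.13}$$

The difference $w_\vartheta=e_\vartheta-e\in V_n$ solves
$$Q_\vartheta(w_\vartheta,\mu)=-(Q_\vartheta-Q_*)(e,\mu),\qquad\mu\in V_n.$$
On a compact box in $(0,\infty)\times[0,1/\nu)$, the form $Q_\vartheta-Q_*$ and its derivatives have order 1. Differentiating the equation gives
$$\|\partial^\gamma w_\vartheta\|_0\lesssim\|e\|_1,\qquad|\gamma|\le2.\tag{S.14}$$

Fix $M$ and put $\vartheta_M=(M,0)$. By (S.13) and (S.14), $Q_{\vartheta_M}(e_{\vartheta_M})=\{1+o(1)\}Q_*(e)$. For every $\vartheta$ with $m\le M$,
$$Q_{\vartheta_M}(e_{\vartheta_M})\le Q_{\vartheta_M}(e_\vartheta)\le Q_\vartheta(e_\vartheta)\le Q[1](e-\Pi e)=\{1+o(1)\}Q_*(e).$$
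The last equality holds by (S.13), because $|\Pi e|\lesssim\|e\|_1$ and $Q[1]-Q_*$ has order 1 on contrasts.

Pythagoras' theorem for $Q_{\vartheta_M}$ now gives $\|e_\vartheta-e_{\vartheta_M}\|_0=o(\|e\|_0)$. Hence $Q_\vartheta(e_\vartheta)$ and $Q_*(e_\vartheta)$ are both asymptotic to $Q_*(e)$, uniformly over $m\le M$ and $0\le u<1/\nu$. Theorem 2(a) then gives the two almost sure limits.

Finally, (S.14) and the Sobolev embedding give
$$\mathbb E\sup_\vartheta Z(w_\vartheta)^2\lesssim\|e\|_1^2=o\{Q_*(e)\}$$
on every compact box. By tightness of $\hat\vartheta_n$, the plug-in prediction error equals $-Z(e)+o_P\{Q_*(e)^{1/2}\}$. Since $Z(e)\sim\mathcal N(0,c_*Q_*(e))$, the last assertion follows. ∎
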